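\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\Sn}{\mathbb S^n}
\newcommand{\Rn}{\mathbb R^n}
\newcommand{\ds}{\,d\sigma}
\newcommand{\Ex}{\mathbb E}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{\textbf{Both optimal constants in the $L^p$ Sobolev inequality under first moment constraints in high dimensions}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $1<p<n$, $q=np/(n-p)$ and $\theta=\min\{p,2\}$, and let $S_{n,p}$ be the Aubin--Talenti constant. Frank, Jin, Wang and Xiong showed that
\[
\|u\|_{L^q(\Sn)}^\theta\le 2^{-\theta/n}S_{n,p}^\theta\|\nabla u\|_{L^p(\Sn)}^\theta+B\|u\|_{L^p(\Sn)}^\theta
\]
with some finite $B$ whenever $|u|^q$ has vanishing first moments. Wei, Yan and Ye found the best $B$ for $p=2$. We prove that there is an absolute constant $n_0$ such that, for $n\ge n_0$ and every $p\in(1,n)$, the best constant is $B=|\Sn|^{-\theta/n}$ and only constant functions give equality. The proof uses convolution with a Talenti profile, random partitions of unity and radial changes of variables.
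\end{abstract}

\section{Introduction}

For $1<p<n$, put $q=np/(n-p)$ and $\theta=\min\{p,2\}$. We write $S_{n,p}$ for the best constant in $\|f\|_{L^q(\Rn)}\le S_{n,p}\|\nabla f\|_{L^p(\Rn)}$, which was computed by Aubin \cite{A76} and Talenti \cite{T}. On the unit sphere $\Sn\subset\mathbb R^{n+1}$, with area measure $dV$, consider the functions $u\in W^{1,p}(\Sn)$ for which
\begin{equation}\label{bal}
\int_{\Sn}x\,|u(x)|^q\,dV=0 .
\end{equation}
Aubin \cite{A79} discovered that \eqref{bal} lowers the Sobolev constant by the factor $2^{-1/n}$, up to an arbitrarily small loss; see Hang--Wang \cite{HW} for another proof and for higher moments. Frank--Jin--Wang--Xiong \cite{FJWX} removed the loss. They proved that \eqref{bal} implies
\begin{equation}\label{FJWX}
\|u\|_{L^q(\Sn)}^\theta\le 2^{-\theta/n}S_{n,p}^\theta\|\nabla u\|_{L^p(\Sn)}^\theta+B\|u\|_{L^p(\Sn)}^\theta
\end{equation}
for some $B=B(n,p)<\infty$, and that the gradient coefficient cannot be lowered. They did not determine the best $B$.

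Constant functions show that $B\ge|\Sn|^{-\theta/n}$. For $p=2$ and $n\ge3$, Wei--Yan--Ye proved that this value is admissible, first under symmetry assumptions \cite{WYY1} and then in general \cite{WYY2}. Wei--Yan \cite{WY} gave a second proof. The analogous statement for the Onofri inequality on $\mathbb S^2$ is due to Gui--Moradifam \cite{GM}. The proofs for $p=2$ rely on the conformal invariance of the energy, which fails for other exponents. For $p\neq2$ we know of no dimension in which the best $B$ in \eqref{FJWX} has been found. For the problem without the constraint, Zhou--Zou \cite{ZZ} gave explicit bounds for the lower-order constant.

We determine the best $B$ for all exponents once the dimension is large.

\begin{theorem}\label{main}
There is an absolute constant $n_0$ with the following property. Let $n\ge n_0$ and $1<p<n$, and let $u\in W^{1,p}(\Sn)$ satisfy \eqref{bal}.
\begin{enumerate}
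\item[\textup{(i)}] If $2\le p<n$, then
\[
\|u\|_{L^q(\Sn)}^2\le 2^{-2/n}S_{n,p}^2\|\nabla u\|_{L^p(\Sn)}^2+|\Sn|^{-2/n}\|u\|_{L^p(\Sn)}^2 .
\]
\item[\textup{(ii)}] If $1<p\le2$, then
\[
\|u\|_{L^q(\Sn)}^p\le 2^{-p/n}S_{n,p}^p\|\nabla u\|_{L^p(\Sn)}^p+|\Sn|^{-p/n}\|u\|_{L^p(\Sn)}^p .
\]
\end{enumerate}
In both inequalities each of the two coefficients is optimal, and equality holds only for constant $u$.
\end{theorem}

The threshold $n_0$ does not depend on $p$, so exponents arbitrarily close to $1$ and to $n$ are covered. The range in (ii) is exact. Indeed, for $u=1+\eps x_1x_2$ the left side exceeds the last term by a quantity of order $\eps^2$, whereas the gradient term has order $\eps^p$. The same functions show that the power $2$ in (i) cannot be raised. We have not computed $n_0$, and we do not settle the case $p\ne2$, $n<n_0$.

The proof is by contradiction along a sequence of dimensions, and the argument depends on the limit of $p$. Its common ingredient is Lemma~\ref{half}, which extracts the factor $2^{p/n}$ from a random cutoff supported in a hemisphere. Splitting along a nodal set goes back to Aubin \cite{A79}; see also \cite{AH,WYY2,WY}. Averaging over hemispheres appears in \cite[Section~3]{FJWX} and \cite{WY}. Our version applies to an arbitrary function tested against the weight $|u|^{q-p}$. This allows us to truncate $u$ when $p$ stays below $2$, in the spirit of Dolbeault--Esteban--Figalli--Frank--Loss \cite{DEFFL}. When $p$ tends to a limit in $[2,\infty)$, the convolution inequality of Lemma~\ref{conv} replaces the conformal variations of \cite{WYY2}. It forces $|u|^q$ to have a large second moment in finitely many directions, along which $u$ can be localized at negligible cost. When $p\to\infty$, the gap between the powers $2$ and $p$ pays for the localization. We also use the stereographic averaging of \cite{FJWX}, and radial changes of variables of the kind found in \cite{A76,ZZ}.

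Section~\ref{sec2} contains these estimates, and Section~\ref{sec3} the proof of Theorem~\ref{main}.

From now on $d\sigma=dV/|\Sn|$, and $\|\cdot\|_r$ is the norm in $L^r(d\sigma)$. On $\Rn$ we use the measure $dy/|\Sn|$, for which the Sobolev constant is $K=K_p=|\Sn|^{1/n}S_{n,p}$. We set
\[
E(f)=K^p\|\nabla f\|_p^p,\qquad \alpha=\frac{n-p}p=\frac nq,\qquad p'=\frac p{p-1}.
\]
The symmetric decreasing rearrangement of $|f|$ is $f^*$; recall that $E(f^*)\le E(f)$. Limits and the symbol $o(\cdot)$ refer to a sequence $n\to\infty$ with $p=p(n)$, and estimates are asserted for large $n$. Constants $C$ may depend on the sequence and on fixed parameters, but never on $n$.

\section{Averaged Sobolev inequalities and random cutoffs}\label{sec2}

We first collect some formulas. If $\phi$ is the polar angle and $\cos\phi=\tanh\eta$, then on radial functions
\[
d\sigma=\omega_n\sin^{n-1}\phi\,d\phi=\omega_n\cosh^{-n}\eta\,d\eta,\qquad \omega_n=\sqrt{n/(2\pi)}\,(1+O(1/n)).
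\]
Let $H_p(\eta)=\frac1pe^{-\eta}+\frac1{p'}e^{\eta/(p-1)}$. The Talenti extremal $U(y)=(|y|H_p(\log|y|))^{-\alpha}$ satisfies
\[
Z_p:=\|U\|_q^q=\omega_n\int_{\mathbb R}H_p^{-n}\,d\eta=\frac{\omega_n}{p'}p^{n/p}(p')^{n/p'}\,\mathrm B\Big(\frac np,\frac n{p'}\Big),\qquad \|\nabla U\|_p^p=\frac{n\alpha^pZ_p}{n-p}.
\]
Hence, by Stirling's formula,
\begin{equation}\label{kappa}
\kappa_p:=\frac1{\alpha K_p}=\Big(\frac n{n-p}\Big)^{1/p}Z_p^{1/n},\qquad
\log Z_p=\tfrac12\log(p-1)+O(p/n)\quad(p\ge\tfrac32).
\end{equation}
For bounded $p\ge3/2$ this gives $n\log\kappa_p^2=2+\log(p-1)+o(1)$. For $p\le2$ we have $H_p\ge\cosh$ by convexity, and $H_p(\eta)\le e^{-\eta}$ for $\eta\le0$. Thus $1/n\le Z_p\le1$, and
\begin{equation}\label{kappa2}
\kappa_p=1+O(n^{-1}\log n),\qquad C^{-1}\le nK_p\le C\qquad(1<p\le2).
\end{equation}

Let $u\ge0$ and $\|u\|_q=1$. We shall always write
\[
\rho=u^q,\qquad d\mu=\rho\ds,\qquad v=\rho^{-1/n}\quad\text{on }\{u>0\}.
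\]
For $1<r\le p$, the function $u_r=\rho^{(n-r)/(nr)}$ has norm one in $L^{nr/(n-r)}$, and
\begin{equation}\label{change}
\|u_r\|_r=\|v\|_{L^r(\mu)}\le\|u\|_p,\qquad
K_r\|\nabla u_r\|_r=\frac{\|\nabla v\|_{L^r(\mu)}}{\kappa_r}\le\frac{\kappa_p}{\kappa_r}K_p\|\nabla u\|_p .
\end{equation}
The sharp inequality on the sphere (see \cite{B93}) reads
\begin{equation}\label{L2}
\|f\|_{2n/(n-2)}^2\le\frac4{n(n-2)}\|\nabla f\|_2^2+\|f\|_2^2 .
\end{equation}
Together with \eqref{change} for $r=2$, it yields
\begin{equation}\label{holder}
\|f\|_q^2\le(\kappa_p/\kappa_2)^2E(f)^{2/p}+\|f\|_p^2\qquad(p\ge2).
\end{equation}

For $\xi\in\Rn$, a random vector $Y$ and a standard Gaussian vector $z'$ in $\Rn$,
\begin{align}
\Ex|\xi+Y|^p&\le|\xi|^p+\Ex|Y|^p&&(p\le2,\ Y\text{ symmetric}),\label{R1}\\
(\Ex|\xi+Y|^p)^{2/p}&\le|\xi|^2+(p-1)(\Ex|Y|^p)^{2/p}&&(p\ge2,\ \Ex Y=0),\label{R2}\\
(\Ex|\xi+bz'|^p)^{2/p}&\le|\xi|^2+(n+p-2)b^2&&(p\ge2).\label{R3}
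\end{align}
These are standard. The first follows from the parallelogram law and concavity. For the second, differentiate $(\Ex|\xi+bY|^p)^{2/p}$ twice in $b$ and use H\"older's inequality. For the third, differentiate in $b^2$, using the heat equation and $\Delta|y|^p=p(n+p-2)|y|^{p-2}$.

\begin{lemma}\label{stereo}
The inequality $\|f\|_q^p\le\int(K^2|\nabla f|^2+\beta f^2)^{p/2}\ds$ holds for all $f\in W^{1,p}(\Sn)$, with $\beta=1+o(1/n)$ if $p\to2$, and with $\beta=Cn\alpha^{-2}$ if $p/n\to1$.
\end{lemma}

\begin{proof}
Stereographic projection from the pole $z$ gives $\|f\|_q^p\le K^p\int|\nabla f+fb_z|^p\ds$ for almost every $z$, where $b_z=\alpha\nabla\log(1-x\cdot z)$; see \cite[Section~2]{FJWX}. For $z$ uniform on $\Sn$, the law of $b_z(x)$ is rotation invariant in the tangent space, and
\[
\Ex|b_z/\alpha|^r=\int\cot^r\frac\phi2\ds=\frac{\Gamma(\frac{n+r}2)\Gamma(\frac{n-r}2)}{\Gamma(\frac n2)^2}=:c_r^{r/2}.
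\]
If $p/n\to1$, then $c_p\le C\alpha^{-2}$ and $\kappa_p\ge1$, and \eqref{R2} gives the claim.

Let $p\to2$. For bounded $r$ we have $c_r=1+r/n+O(n^{-2})$. If $p\le2$, Jensen's inequality allows $\beta=c_2/\kappa_p^2$. If $2\le p\le4$ and $Y$ is uniform on a sphere about the origin, write $|\xi+Y|^2=Q(1+X)$ with $Q=|\xi|^2+|Y|^2$. Then $\Ex X=0$, $\Ex X^2\le4|Y|^2/(nQ)$ and $\Ex(1+X)^{p/2}\le1+(\frac p2-1)\Ex X^2$. Hence
\[
(\Ex|\xi+Y|^p)^{2/p}\le|\xi|^2+\big(1+2(p-2)/n\big)|Y|^2 .
\]
By Minkowski's inequality we may take $\beta=(1+2(p-2)/n)c_p/\kappa_p^2$. Both values of $\beta$ are $1+o(1/n)$ by \eqref{kappa}.
\end{proof}

The next inequality has the advantage of being an equality for constants. For a function $\varpi$ on $[-1,1]$, viewed also as a zonal function, put $(\varpi*\rho)(\xi)=\int\varpi(x\cdot\xi)\rho(x)\ds(x)$.

\begin{lemma}\label{conv}
Let $1<p\le2$ and $\eta_0\in\mathbb R$, and define the probability density
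\[
\varpi(\tanh\eta)=Z_p^{-1}\big(\cosh\eta/H_p(\eta-\eta_0)\big)^n.
\]
Then every $u\ge0$ in $W^{1,p}(\Sn)$ satisfies
\[
\int(\varpi*u^q)^{1-p/n}\ds\le E(u)\int\varpi^{1-p/n}\ds+\|u\|_p^p .
\]
\end{lemma}

\begin{proof}
Let $\Psi:\Rn\to\Sn$ be the inverse stereographic projection with pole $e$, and let $\Omega=2/(1+|y|^2)$ be its conformal factor. Since $\Psi(y)\cdot e=\tanh\log|y|$, the function $U_0$ given by $U_0^q=\Omega^n\varpi(\Psi\cdot e)$ is an extremal with $\|U_0\|_q=K\|\nabla U_0\|_p=1$. Let $O$ be uniform on the orthogonal group and $F=U_0\,(u\circ O\circ\Psi)$. Then $\|F\|_q^q=(\varpi*u^q)(Oe)$.

Fix $y$. The point $x=O\Psi(y)$ is uniform on $\Sn$. Given $x$, the vector $\nabla(u\circ O\circ\Psi)(y)$ is symmetric and has length $\Omega(y)|\nabla u(x)|$. By \eqref{R1},
\[
\Ex|\nabla F|^p\le|\nabla U_0|^p\|u\|_p^p+U_0^p\Omega^p\|\nabla u\|_p^p .
\]
Since $U_0^p\Omega^p=\Omega^n\varpi(\Psi\cdot e)^{1-p/n}$, it remains to average $\|F\|_q^p\le K^p\|\nabla F\|_p^p$.
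\end{proof}

We turn to radial changes of variables. Let $\psi:[0,\pi]\to(0,1]$ be Lipschitz and nonincreasing. For every radial $f\ge0$,
\begin{equation}\label{radial}
\|f\|_q\le\big\|\psi K|f'|+\kappa_p^{-1}hf\big\|_p,\qquad
h=\frac{\psi^{-1/(n-1)}-\psi\cos\phi}{\sin\phi}-\frac{\psi'}{n-1}\ge0 .
\end{equation}
To see this, define $r(\phi)\in(0,\infty)$ by $r'/r=\psi^{-n/(n-1)}/\sin\phi$, and define a radial function on $\Rn$ by $F(r)=f\,(\psi^{1/(n-1)}\sin\phi/r)^\alpha$. A change of variables gives $\|F\|_q=\|f\|_q$ and $\|\nabla F\|_p=\|\psi f'-\alpha hf\|_p$. If these norms are finite, the Euclidean inequality applies to $F$, as one sees by cutting off at $0$ and $\infty$.

\begin{lemma}\label{small}
Suppose that $\lim p<2$. For each $N\geq 1$ there is $k\ge2$ such that, for large $n$,
\[
\|f\|_q^p\le E(f)+(1-Nn^{-p/2})\|f\|_p^p\qquad\text{whenever }\sigma(\{f\ne0\})\le1/k .
\]
\end{lemma}

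\begin{proof}
We may assume $f=f^*$. Given $N_1\ge1$, the Gaussian limit of $\sqrt n\cos\phi$ lets us choose $k$ so that $y=\cos\phi\ge N_1n^{-1/2}$ on the support of $f$. Take $\psi=\max\{y,n^{-1/2}\}^{p-1}$. On the support,
\[
h=\frac{1-y^p}{\sin\phi}\left[1+\frac{y^{-(p-1)/(n-1)}-1}{1-y^p}+\frac{p-1}{n-1}\,y^{p-2}\,\frac{1-y^2}{1-y^p}\right].
\]
The bracket is at most $1+Cn^{-1}\log n+Cn^{-p/2}\le1+Cn^{-p/2}$, with $C$ independent of $N_1$. By \eqref{kappa2}, $\kappa_p^{-1}$ obeys the same bound. Convexity gives $(y^{p-1}X+(1-y^p)Y)^p\le X^p+(1-y^p)Y^p$ for $X,Y\ge0$. Hence \eqref{radial} yields
\[
\|f\|_q^p\le E(f)+(1+Cn^{-p/2})\int\frac{1-y^p}{(1-y^2)^{p/2}}f^p\ds .
\]
The fraction is at most $(1-y^p)^{1-p/2}\le1-(1-\frac p2)N_1n^{-p/2}$. Now take $N_1$ large.
\end{proof}

Let $\ell(s)=-s^{-1}\log(1-s)$. With $\ell(0)=1$, this function is continuous and strictly increasing on $[0,1)$.

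\begin{lemma}\label{tangent}
Suppose that $p\to p_\infty\in(2,\infty]$ and $n-p\ge1$. Let $A,B>0$ depend on $n$, with $B/(A+B)\to s_\infty<1$, and assume $s_\infty=0$ if $p_\infty=\infty$. Fix $s_1\in(s_\infty,1)$ and put
\[
\beta=\kappa_p^{-2}\big(1+(2+\ell(s_1))/n\big).
\]
For large $n$, every random function $f$ with $\Ex E(f)\le A^{p/2}$ and $\Ex\|f\|_p^p\le B^{p/2}$ satisfies $(\Ex\|f\|_q^p)^{2/p}\le A+\beta B$.
\end{lemma}

\begin{proof}
By \eqref{kappa}, $\beta\to1$, so $s=\beta B/(A+\beta B)\to s_\infty$. It suffices to prove, for $f=f^*$, $X=K|f'|$ and $Y=\sqrt\beta f$, that
\begin{equation}\label{lin}
\|f\|_q^p\le\int Q\ds,\qquad Q=(1-s)^{1-p/2}X^p+s^{1-p/2}Y^p .
\end{equation}
Fix $s_2\in(s_\infty,s_1)$ and a small $\delta>0$. We use \eqref{radial} with $\psi=\max\{\cos\phi,\delta\}$, and write $\tilde h=h/(\kappa_p\sqrt\beta)$. By H\"older's inequality,
\[
(\psi X+\tilde hY)^p\le\Phi^{p-1}Q,\qquad\Phi=(1-s)^{1-p'/2}\psi^{p'}+s^{1-p'/2}\tilde h^{p'} .
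\]

On the northern cap where $\sin^2\phi\le s_2$, we have
\[
h^2=\sin^2\phi\,\big(1+(2+\ell(\sin^2\phi)+o(1))/n\big).
\]
There $\psi=\cos\phi$ and $\tilde h\le\sin\phi$, so $\Phi\le1$.

On the band between this cap and $\phi=\pi/2+\delta$, the pair $(\psi,\tilde h)$ is within $C\delta+o(1)$ of $(|\cos\phi|,\sin\phi)$. Since $\lim p'<2$ and $\sin^2\phi\ge s_2>s_\infty$, the H\"older inequality giving $\Phi\le1$ is strict in the limit, uniformly on the band. So for small $\delta$ we have $\Phi\le1-\eps$ there, with a fixed $\eps>0$.

For $\phi\ge\pi/2+\delta$ we have $(\psi X+\tilde hY)^p\le X^p+(4/\sin\phi)^pY^p$. The integral of $(4/\sin\phi)^p$ over this region tends to zero if $p$ is bounded, and is at most $C^p$ in general. Under our hypotheses it is therefore $o(s^{1-p/2})$. As $Y$ is nonincreasing and the measure of the band tends to one, this contribution is absorbed by the gain on the band. This proves \eqref{lin}.
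\end{proof}

The last two lemmas use the constraint. In both, $u\ge0$ satisfies \eqref{bal} and $\|u\|_q=1$. Let $m_1\ge m_2\ge\cdots>0$ be the eigenvalues of $M=\int x\otimes x\,d\mu$. Their sum is one.

\begin{lemma}\label{half}
Let $g$ and $z$ be standard Gaussians in $\mathbb R$ and $\mathbb R^{n+1}$. Let $\zeta\ge0$ be locally Lipschitz and vanish on $(-\infty,0]$, with $\Ex\zeta(g)^p=1$ and $\vartheta:=\Ex[\zeta(g)^pg^{-2}]\le1$. Then $\chi(x)=\zeta(x\cdot z)$ satisfies, for all $f\in W^{1,p}(\Sn)$,
\begin{gather}
\Ex\|\chi f\|_q^p\ge2^{p/n}\exp\Big(\frac p{2n}(1-\vartheta)(1-m_1)\Big)\int u^{q-p}|f|^p\ds,\label{gain}\\
\Ex|\nabla(\chi f)|^p\le
\begin{cases}|\nabla f|^p+n^{p/2}|f|^p\,\Ex|\zeta'(g)|^p,&p\le2,\\[2pt]
\Ex\big(\zeta(g)^2|\nabla f|^2+2n\zeta'(g)^2f^2\big)^{p/2},&p\ge2.\end{cases}\label{cost}
\end{gather}
\end{lemma}

\begin{proof}
For fixed $x$ write $z=gx+z'$, where $z'$ is a standard Gaussian tangent vector independent of $g$. Then $\nabla\chi=\zeta'(g)z'$, and \eqref{cost} follows from \eqref{R1} and \eqref{R3}.

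Let $w(x)=2(x\cdot z)_+/\sqrt{z\cdot Mz}$. By \eqref{bal}, $\int w\,d\mu=\int|x\cdot z|\,d\mu/\sqrt{z\cdot Mz}\le1$. So H\"older's inequality gives
\[
\|\chi f\|_q^p\ge\int w^{p/n}\chi^pu^{q-p}|f|^p\ds .
\]
Since $\Ex[z\cdot Mz\mid g]=g^2\,x\cdot Mx+1-x\cdot Mx$, we have
\[
\Ex[\chi^pw^{-2}]=\tfrac14\big(1-(1-\vartheta)(1-x\cdot Mx)\big)\le\tfrac14e^{-(1-\vartheta)(1-m_1)}.
\]
Finally, $\Ex[\chi^pw^{p/n}]\ge(\Ex[\chi^pw^{-2}])^{-p/(2n)}$ by Jensen's inequality, because $\Ex\chi^p=1$.
\end{proof}

\begin{lemma}\label{var}
Let $1\le r\le2$ and $D=1-\int\rho^{1-r/n}\ds$. Every zonal probability density $\varpi\in L^2$ satisfies
\[
\|\varpi*\rho-1\|_2^2\le C\|\varpi\|_2^2\,D\,(D+1/n).
\]
\end{lemma}

\begin{proof}
The dimension $d_k$ of the space of spherical harmonics of degree $k$ increases with $k$, and $d_k\ge\binom{n+k-1}k\ge(n/k)^k$. Convolution with $\varpi$ acts on this space by a scalar $\lambda_k$, where $\sum_kd_k\lambda_k^2=\|\varpi\|_2^2$. By \eqref{bal}, $\rho$ has no component of degree one. So it suffices to prove $(\int Y\,d\mu)^2\le CD(D+1/n)$ for every harmonic $Y$ of degree $k\ge2$ with $\|Y\|_2^2=1/d_k$.

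The addition formula gives $|Y|\le1$. We claim that $\|Y\|_j\le2j/n$ for all integers $j\ge2$. If $j\le k$, then $\|Y\|_j^j\le1/d_k\le(j/n)^j$. If $j\ge k$, we use the hypercontractive bound $\|Y\|_b\le(b-1)^{k/2}\|Y\|_2$, valid for $b\ge2$ \cite{B92}. With $b=2j/k$ it gives $\|Y\|_j^j\le\|Y\|_b^b\le(2j/n)^j$.

Let $\gamma=1-r/n$ and $0<\eps\le\eps_0$, with $\eps_0$ a small absolute constant. By Young's inequality,
\[
\rho^\gamma\le(\gamma-\eps Y)\rho+(1-\gamma)(1-\eps Y/\gamma)^{-\gamma/(1-\gamma)} .
\]
We integrate and expand the last term to second order. Using $\int Y\ds=0$ and the claim, we get
\[
\eps\int Y\,d\mu\le D+Cn\eps^2\int Y^2e^{Cn\eps|Y|}\ds\le D+C\eps^2/n .
\]
Apply this to $\pm Y$ and optimize over $\eps\le\eps_0$.
\end{proof}

\section{Proof of the main theorem}\label{sec3}

\begin{proof}[Proof of Theorem~\ref{main}]
The gradient coefficient is optimal by \cite[Theorem~1.1]{FJWX}, and the other coefficient is optimal by testing constants. Suppose that the rest of the theorem is false. Replacing $u$ by $|u|$, we find along a sequence $n\to\infty$ exponents $p\in(1,n)$ and nonconstant functions $u\ge0$ that satisfy \eqref{bal}, $\|u\|_q=1$ and
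\begin{equation}\label{fail}
G^\theta\le2^{\theta/n}t,\qquad\text{where}\quad G=K\|\nabla u\|_p,\quad\tau=\|u\|_p,\quad s=\tau^\theta,\quad t=1-s .
\end{equation}
Note that $0<s,t<1$. We may assume that $p\to p_\infty\in[1,\infty]$, that $t\to t_\infty\in[0,1]$, and that $p/n$ converges.

\medskip
\noindent\textit{Step 1. Truncation for $p_\infty<2$.}
Let $f=(u-k)_+$, so that $\sigma(\{f\ne0\})\le1/k$. Take $\zeta(g)^p=2g_+^2$ in Lemma~\ref{half}; then $\vartheta=1$. By \eqref{cost} and \eqref{kappa2}, $\Ex E(\chi f)\le E(f)+C_0n^{-p/2}\|f\|_p^p$, with $C_0$ independent of $k$. Fix the $k$ given by Lemma~\ref{small} for $N=C_0+1$. Applying that lemma to $\chi f$ and using \eqref{gain}, we obtain
\begin{equation}\label{upper}
\int(u^{q-p}-1)f^p\ds\le2^{-p/n}E(f)-n^{-p/2}\|f\|_p^p .
\end{equation}

Put $\Xi(y)=(y^{q-p}-1)(y^p-(y-k)_+^p)$ and $\bar u=\int u\ds\le1$. We claim that
\begin{equation}\label{lower}
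\int\Xi(u)\ds\le Cn^{-1}\|u-\bar u\|_p^p .
\end{equation}
We have $q-p\le C/n$, $\Xi\le0$ on $[0,1]$, and $\Xi(y)\le(q-p)pk\,y^p$ for $y\ge1$. If $\bar u\le1/2$, this gives $\Xi(y)\le Cn^{-1}|y-\bar u|^p$. If $\bar u\ge1/2$, we also use $|\Xi'|+|\Xi''|\le C/n$ on $[1/4,2]$, and get $\Xi(y)\le\Xi'(\bar u)(y-\bar u)+Cn^{-1}|y-\bar u|^p$ for all $y\ge0$. In both cases \eqref{lower} follows.

The Cheeger constant of $\Sn$ is $2\omega_n$, so for $p\le2$ the $L^p$ Poincar\'e inequality holds with constant $Cn^{-1/2}$. Applying it to $\min\{u,k\}=u-f$ gives
\[
\|u-\bar u\|_p^p\le C\|f\|_p^p+Cn^{p/2}E(\min\{u,k\}).
\]
The left sides of \eqref{upper} and \eqref{lower} add up to $t$. Since $n^{-1}=o(n^{-p/2})$ and $u$ is not constant,
\[
t\le2^{-p/n}E(f)+o(1)E(\min\{u,k\})-\tfrac12n^{-p/2}\|f\|_p^p<2^{-p/n}E(u).
\]
This contradicts \eqref{fail}.

\medskip
\noindent\textit{Step 2. Two entropy bounds for $2\le p_\infty<\infty$.}
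Here $\theta\to2$. Fix $\lambda>0$, and let $\varpi$ be the density of Lemma~\ref{conv} with exponent $\theta$ and $\eta_0=\lambda/\sqrt n$. By \eqref{kappa} and Taylor expansion,
\begin{equation}\label{gauss}
\varpi(g/\sqrt n)\to e^{\lambda g-\lambda^2/2}\quad\text{locally uniformly},\qquad\varpi(g/\sqrt n)\le2e^{\lambda g}.
\end{equation}
The second assertion follows from $H_\theta\ge\cosh$ and the convexity of $\log\cosh$. Thus $\varpi$ is bounded in every $L^r$ with $r<\infty$, and
\[
\int\varpi^{1-\theta/n}\ds=1-\frac\theta n\Big(\frac{\lambda^2}2+o(1)\Big).
\]
By \eqref{change}, \eqref{kappa} and \eqref{fail}, $K_\theta^\theta\|\nabla u_\theta\|_\theta^\theta\le(1+C/n)t$ and $\|u_\theta\|_\theta^\theta\le1-t$. Put $\varphi=\varpi*\rho$ and apply Lemma~\ref{conv} to $u_\theta$. Since $\varphi^{1-\theta/n}\ge\varphi-\frac\theta n\varphi\log\varphi$, we obtain the first bound,
\begin{equation}\label{ent}
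\int\varphi\log\varphi\ds\ge(\lambda^2/2-C_1)\,t,\qquad C_1\text{ independent of }\lambda .
\end{equation}

For the second bound, let $\bar p=\max\{p,2\}$. Consider a random Lipschitz function $\chi\ge0$ with $\Ex\chi^p=1$ everywhere. We say that it has \emph{cost} $J$ if, for almost every $x$, the vector $Y=\nabla\log\chi(x)$ has mean zero and $L^{\bar p}$ norm at most $\sqrt J$ under the probability measure $\chi(x)^p\,d\mathbb P$. We claim that, if $t_\infty>0$ and $J=O(n)$, then
\begin{equation}\label{info}
I(\chi):=\frac np\log\Ex\|\chi u\|_q^p\le t\log2+\frac t2\log\frac1t+s\Big(\frac{CJ}n+o(1)\Big).
\end{equation}

Indeed, $\nabla(\chi u)=\chi(\nabla u+uY)$. By \eqref{R2}, the squared $L^{\bar p}$ norm of $\nabla u+uY$ is at most $|\nabla u|^2+CJu^2$. Also $K\le C/n$. If $p_\infty=2$, apply Lemma~\ref{stereo} to $\chi u$, and use Jensen's inequality and subadditivity for $p\le2$, or Minkowski's inequality for $p\ge2$. If $p_\infty>2$, apply Lemma~\ref{tangent} with $A=2^{2/n}t+CJn^{-2}s$ and $B=s$. With the respective $\beta$, we get
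\[
(\Ex\|\chi u\|_q^p)^{\theta/p}\le2^{\theta/n}t+(\beta+CJn^{-2})^{\theta/2}s .
\]
Factoring out $2^{\theta/n}$ and using $\log(1+y)\le y$, we find
\[
I(\chi)\le t\log2+s\big(\tfrac n2\log\beta+CJ/n+o(1)\big).
\]
This proves \eqref{info} if $p_\infty=2$. Otherwise let $L=\log(p_\infty-1)>0$. Then $n\log\beta\to\ell(s_1)-L$, where $s_1>1-t_\infty$ is arbitrary. So
\[
I(\chi)\le t\log2+\tfrac12\big(\log(1/t)-Ls\big)+s\big(CJ/n+o(1)\big),
\]
which implies \eqref{info} when $L\ge\log(1/t)$. When $L<\log(1/t)$, we have $s\ge1-e^{-L}$. Using \eqref{holder} in place of Lemma~\ref{tangent} then gives $I(\chi)\le t\log2+\frac12Lt+CJ/n+o(1)$, and \eqref{info} follows again.

We shall mostly apply \eqref{info} to finite partitions. Let $\varphi_i\ge0$ be Lipschitz functions whose number, Lipschitz norms and $\sup(\sum_i\varphi_i)^{-1}$ are bounded in $n$. Put $\chi_i^p=\varphi_i^{\bar p}/\sum_j\varphi_j^{\bar p}$. Choosing $i$ uniformly at random and normalizing gives a function $\chi$ of bounded cost with $\Ex\|\chi u\|_q^p=\sum_i\|\chi_iu\|_q^p$. By the inequalities of H\"older and Jensen,
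\begin{equation}\label{part}
I(\chi)\ge\sum_ia_i\log\frac1{\mu(\{\chi_i>0\})},\qquad a_i=\int\chi_i^p\,d\mu .
\end{equation}

\medskip
\noindent\textit{Step 3. Conclusion for $2\le p_\infty<\infty$.}

\emph{The case $t_\infty=0$.} Let $D=1-\|u_\theta\|_\theta^\theta$. If $p\le2$ then $D=t$, and if $p>2$ then $D\le2t$ by \eqref{L2}. For fixed $\lambda$, Lemma~\ref{var} gives
\[
\int\varphi\log\varphi\ds\le\|\varphi-1\|_2^2=o(t).
\]
For $\lambda^2>2C_1$ this contradicts \eqref{ent}.

\emph{The case $0<t_\infty<1$.} Let $P$ be the orthogonal projection onto the span of the first $k$ eigenvectors of $M$. For a standard Gaussian $z$ in $\mathbb R^{n+1}$, set
\[
F(z)=\int e^{\lambda x\cdot z-\lambda^2/2}\,d\mu(x),\qquad
F_k(z)=\Ex[F\mid Pz]=\int e^{\lambda Px\cdot z-\lambda^2|Px|^2/2}\,d\mu(x).
\]
By \eqref{gauss} and Minkowski's inequality, $\varphi(z/|z|)-F(z)\to0$ in $L^2$. Moreover,
\[
\Ex(F-F_k)^2=\iint\big(e^{\lambda^2x\cdot y}-e^{\lambda^2Px\cdot Py}\big)\,d\mu\,d\mu
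\le\lambda^2e^{\lambda^2}\Big(\sum_{i>k}m_i^2\Big)^{1/2}\le\frac{\lambda^2e^{\lambda^2}}{\sqrt k}.
\]
By convexity, $\Ex F_k\log F_k\le\frac12\lambda^2\int|Px|^2\,d\mu$. Entropy is uniformly continuous on bounded sets of nonnegative $L^2$ functions. Hence, for a fixed $k=k(\lambda)$,
\[
\int\varphi\log\varphi\ds\le\frac{\lambda^2}2\int|Px|^2\,d\mu+1 .
\]
Given a small $\eps>0$, choose $\lambda$ with $\eps\lambda^2\ge2(C_1+1)$. Then \eqref{ent} gives $\int|Px|^2\,d\mu\ge t-\eps$.

Along a subsequence, the law of $Px$ under $\mu$ converges weakly to a measure $\nu$ on the closed unit ball of $\mathbb R^k$. It has mean zero and second moment at least $t_\infty-\eps$. If $\nu$ has an atom of mass $a$ at $y$, then $a|y|\le1-a$, so
\[
t_\infty-\eps\le a|y|^2+1-a\le(1-a)/a .
\]
We can therefore cover the ball by a finite grid of cubes with $\nu$-null boundaries and masses at most $b=(1+t_\infty-\eps)^{-1}+\eps\in(\frac12,1)$. The vector of these masses is majorized by $(b,1-b,0,\dots)$, so its entropy is at least $-b\log b-(1-b)\log(1-b)$.

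Take a partition of unity subordinate to sufficiently small enlargements of the cubes, and compose it with $P$. By \eqref{part}, $\liminf I(\chi)$ is at least this entropy minus $\eps$. We compare with \eqref{info} and let $\eps\to0$, which gives
\[
\log(1+t_\infty)+\frac{t_\infty}{1+t_\infty}\log\frac1{t_\infty}\le t_\infty\log2+\frac{t_\infty}2\log\frac1{t_\infty}.
\]
This is impossible, since each term on the left exceeds the corresponding term on the right.

\emph{The case $t_\infty=1$.} Now $s\to0$, and \eqref{info} becomes
\begin{equation}\label{info2}
I(\chi)\le\log2-s\big(\log2-\tfrac12-CJ/n-o(1)\big).
\end{equation}
First take $\zeta(g)^p$ proportional to $g_+^{\bar p+1}$ in Lemma~\ref{half}. Then $\vartheta=1/\bar p\le1/2$, and $\nabla\log\chi=(\bar p+1)z'/(pg)$, so the cost is $O(n)$. By \eqref{gain}, $I(\chi)\ge\log2+\frac14(1-m_1)$. Hence $1-m_1\le Cs$. After a rotation,
\[
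\int(1-x_1^2)\,d\mu\le Cs .
\]
Next use the partition generated by $(x_1)_+$, $(-x_1)_+$ and $(\frac12-|x_1|)_+$, with weights $a_+,a_-,a_0$ in \eqref{part}. Write $\mu(\{\pm x_1>0\})=(1\pm\delta)/2$. By \eqref{bal}, $\delta=\int(\operatorname{sgn}x_1-x_1)\,d\mu=O(s)$. Also $\mu(\{|x_1|<\frac12\})\le Cs\le\frac12$, and so $a_\pm=\frac12+O(s)$. Thus
\[
I(\chi)\ge\log2-a_+\log(1+\delta)-a_-\log(1-\delta)\ge\log2-\delta(a_+-a_-)\ge\log2-Cs^2 .
\]
Since the cost is bounded and $\log2>\frac12$, this contradicts \eqref{info2}.

\medskip
\noindent\textit{Step 4. Iteration for $p_\infty=\infty$ and $\lim p/n<1$.}
By \eqref{kappa},
\[
\kappa_p^2\le1+\frac{C\log p}n,\qquad\frac{\kappa_p}{\kappa_{p/2}}=1+O\Big(\frac1n\Big),\qquad n\log\kappa_p\to\infty,\qquad K\le\frac{Cp}n .
\]
We first show that $s\le C/p$, by an iteration of Moser and Herbst type. Let $\tau_j=\|v\|_{L^j(\mu)}$. For $0<j\le p-2$, apply \eqref{L2} to $f=\rho^{(n-j-2)/(2n)}$. H\"older's inequality gives $\|f\|_{2n/(n-2)}^2\ge\int\rho^{2/n}f^2\ds=\tau_j^j$, and then
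\[
\tau_j^j\le\tau_{j+2}^{j+2}+\frac{(n-j-2)^2}{n(n-2)}\int|\nabla v|^2v^j\,d\mu
\le\tau_{j+2}^j\Big(s+\Big(1-\frac jn\Big)\kappa_p^2G^2\Big).
\]
For $j\ge p/2$ the last factor is at most $1-jt/(2n)$, so $\tau_j\le e^{-t/(2n)}\tau_{j+2}$. After $\lfloor p/4\rfloor$ steps,
\[
\tau_{p/2}^2\le s\Big(1-\frac{pt}{10n}\Big).
\]
Applying \eqref{L2} to $u_2$ gives $1\le\tau_{p/2}^2+(1+Cn^{-1}\log p)t$. As $t>0$, it follows that $s\le Cp^{-1}\log p\to0$. We may now apply Lemma~\ref{tangent}, with exponent $p/2$, to $u_{p/2}$. There $\beta\le1$, so $1\le\tau_{p/2}^2+(1+C/n)t$. Hence $s\le C/p$.

Put $\eps^2=2nK^2s/(2^{2/n}t)$. Then $\eps^2\le Cp^2s/n\le C$, and we fix a constant $d\ge1$ with $d^2\ge8\eps^2$. For $0\le y\le1$ let
\[
S(y)=\frac{py}{1+py}+d\sqrt y,\qquad\zeta_0\big(1+S(1)-S(y)\big)=1-y .
\]
Extend $\zeta_0$ by $0$ to the left and by $1$ to the right. On the transition interval,
\[
\zeta_0'=\frac1{S'(y)}\le\min\Big\{\frac{(1+py)^2}p,\frac{2\sqrt y}d\Big\},\qquad\zeta_0^2+\eps^2\zeta_0'^2\le1-\frac y2 .
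\]
By the mean value theorem and a change of variables,
\[
\Ex\big[(\zeta_0^2+\eps^2\zeta_0'^2)^{p/2}-\zeta_0^p\big]\le\frac{\eps^2}2\int_0^1(1+py)^2e^{-(p-2)y/4}\,dy\le\frac{C\eps^2}p ,
\]
while $\Ex\zeta_0^p\ge\mathbb P(g>2+d)\ge C^{-1}$. Let $\zeta$ be the multiple of $\zeta_0$ with $\Ex\zeta^p=1$. It vanishes for $g\le1$, so $\vartheta\le1$. By \eqref{cost}, \eqref{fail} and Minkowski's inequality on the sphere,
\[
(\Ex E(\chi u))^{2/p}\le2^{2/n}t\,(1+C\eps^2/p^2)\le2^{2/n}t+Cs/n .
\]
Now \eqref{gain} and Lemma~\ref{tangent} give $2^{2/n}\le2^{2/n}t+(\beta+C/n)s$, that is, $2^{2/n}\le\beta+C/n$. This is impossible, because $n\log\beta\to-\infty$.

\medskip
\noindent\textit{Step 5. Pointwise bounds for $p/n\to1$.}
Here $\alpha\to0$. Put $a=\alpha p'=(n-p)/(p-1)$. By \eqref{kappa}, $K\le1/\alpha$ and $1/n\le K^pa^{p-1}\le C$. H\"older's inequality and $\omega_n\ge1$ therefore give, for $\phi_1<\phi_2$,
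\begin{equation}\label{morrey}
u^*(\phi_1)-u^*(\phi_2)\le n^{1/p}G\Big(a\int_{\phi_1}^{\phi_2}\sin^{-1-a}\phi\,d\phi\Big)^{1/p'} .
\end{equation}

\emph{The case $t_\infty=0$.} Then $G\to0$. Let $\bar u=\int u\ds$, $f=u-\bar u$ and $F=u^*-u^*(\pi/2)$, so that $\|f\|_j\le2\|F\|_j$. We claim that
\begin{equation}\label{mom}
\|f\|_j\le CG\,(\alpha+j/q)^{1/4}\sqrt{j/q}\qquad(2\le j\le q).
\end{equation}
The Euclidean inequality in normal coordinates on each hemisphere gives $\|F\|_q\le2(\pi/2)^{n/p}G$. This covers $j\ge q/2$. By \eqref{morrey}, $|F|\le2G(a|\eta|)^{1/p'}\cosh^\alpha\eta$. So for $j\le q/2$,
\[
\|F\|_j\le2G\Big(\omega_n\int_{\mathbb R}(a|\eta|)^{j/p'}\cosh^{-n/2}\eta\,d\eta\Big)^{1/j}\le CG\Big(\alpha\sqrt{j/n}+j/q\Big)^{1/p'},
\]
where we used $\log\cosh\eta\ge C^{-1}\min\{\eta^2,|\eta|\}$. The right side is at most $CG\alpha^{1/4}\sqrt{j/q}$ for $j\le n$, and at most $CG(j/q)^{3/4}$ for $j\ge n$. This proves \eqref{mom}.

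In particular $\frac12\le\bar u\le\tau$. For $y\ge-1$, Taylor's formula with integral remainder gives $(1+y)^q\le\sum_{0\le j\le q}\binom qjy^j+|y|^q$. Hence
\[
\tau^{-q}\le\int(1+f/\bar u)^q\ds\le1+\sum_{2\le j\le q}\Big(\frac{2eq}j\|f\|_j\Big)^j+(2\|f\|_q)^q .
\]
Fix a small $\delta>0$. We use \eqref{mom} and the bound $1+\sum_{j\ge2}(X/\sqrt j)^j\le e^{CX^2}$ for $X\ge0$. The terms with $j\le\delta q$, together with the $1$, sum to at most $\exp(C\sqrt\delta\,qG^2)$, with $C$ independent of $\delta$. Each remaining term is at most $(C_\delta G)^j$ with $j>\delta q$, so these sum to at most $G^2$. Therefore $t\le\log\tau^{-2}\le(C\sqrt\delta+2/q)G^2$. For small $\delta$ this contradicts \eqref{fail}.

\emph{The case $t_\infty>0$.} Put $T=\max\{\tau,\alpha\}$, and define $0<r<R\le\pi/2$ by $\sin r=\alpha\tau/n$ and $\sin R=\tau/T$. A cap of radius $R$ has measure at least $n^{-1}\sin^nR$, so $u^*(R)\sin^\alpha R\le n^{1/p}T$. Since $1-\cos\phi\le\sin^2\phi$ on $[0,\pi/2]$,
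\[
a\int_\phi^R\sin^{-1-a}\le\sin^{-a}\phi-(1-2a)\sin^{-a}R .
\]
Use \eqref{morrey} with $y=(\sin\phi/\sin R)^\alpha$. For $r\le\phi\le R$ we get
\[
u^*(\phi)\sin^\alpha\phi\le\Lambda:=n^{1/p}\max_{(\alpha^2/n)^\alpha\le y\le1}\Big[Ty+G\big(1-(1-2a)y^{p'}\big)^{1/p'}\Big].
\]

Let $k=u^*(r)$. Choose a set $\Sigma$ with the measure of a cap of radius $r$, such that $u\ge k$ on $\Sigma$ and $u\le k$ outside. Let $E_1$ and $E_2$ be the parts of $E(u)=G^p$ coming from $\Sigma$ and $\Sigma^c$. H\"older's inequality gives $\|u\|_{L^p(\Sigma,\sigma)}\le\sigma(\Sigma)^{1/n}\le r$. Also
\[
\int_{\Sigma^c}u^q\ds\le\omega_n\Lambda^q\int_r^R\frac{d\phi}{\sin\phi}+u^*(R)^{q-p}\tau^p\le Cn\log(n/\alpha)\,\Lambda^q .
\]
As $p/q\le\alpha$, it follows that $\|u\|_{L^q(\Sigma^c,\sigma)}^p\le n\Lambda^p$.

In Lemma~\ref{half} take $\zeta(g)=b\min\{(g-1)_+,1\}$, where the normalizing constant satisfies $b^p\le C$. Let $f=\chi(u-k)_+$, so that $\chi u\le f+bk$ on $\Sigma$. Apply the Euclidean inequality to the function equal to $f^*(|y|)+bk$ for $|y|\le r$, and to $bk(r/|y|)^a$ for $|y|\ge r$. This gives
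\[
\|f+bk\|_{L^q(\Sigma,\sigma)}^p\le\Big(\frac r{\sin r}\Big)^{n-1}E(f)+\omega_nK^pa^{p-1}(bkr^\alpha)^p\le(1+r^2)^{p/2}E(f)+Cn\Lambda^p .
\]
By \eqref{cost} and Minkowski's inequality, $(\Ex E(f))^{2/p}\le E_1^{2/p}+CnK^2r^2\le E_1^{2/p}+Cs/n$. So \eqref{gain} yields
\begin{equation}\label{trunc}
2^{p/n}\le\big(E_1^{2/p}+Cs/n\big)^{p/2}+C_2n\Lambda^p .
\end{equation}
If $t_\infty<1$, then $G$ and $\tau$ stay below a constant less than one. H\"older's inequality gives $\Lambda\le(1+o(1))\max\{\tau,G\}$, so the right side of \eqref{trunc} tends to zero. Hence $t_\infty=1$, that is, $s\to0$.

Put $\eps=(\alpha/n)^{10}$. We claim that $C_2n\Lambda^p\le s+\eps$. If $\alpha\ge n^{-1/2}$, then $y\ge n^{-1/2}$ in the definition of $\Lambda$, so $y^{p'}=(1-o(1))y$ and $\Lambda\le(2n)^{1/p}(1-\frac12n^{-1/2})$. If $\alpha<n^{-1/2}$, then $y\ge\alpha^{4\alpha}$, so $\Lambda\le2\tau+\sqrt\alpha$. The claim follows in both cases.

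Thus \eqref{trunc} and \eqref{fail} give, respectively,
\begin{equation}\label{last}
2^{p/n}\le E_1+Cs+\eps,\qquad E_1+E_2\le2^{p/n}(1-s)^{p/2}\le2^{p/n}-\tfrac14\min\{ps,1\}.
\end{equation}
Since $s\to0$ and $p\to\infty$, these force $E_2\le\eps$ and $ps\le8\eps$.

Finally, we use the same $\chi$ without truncation. By \eqref{gain}, Lemma~\ref{stereo}, \eqref{cost} and Minkowski's inequality, with $N=Cn\alpha^{-2}$,
\[
2^{p/n}\le\int\big(K^2|\nabla u|^2+Nu^2\big)^{p/2}\ds\le\big(E_1^{2/p}+Nr^2\big)^{p/2}+\big(E_2^{2/p}+Ns\big)^{p/2}.
\]
The first term is at most $E_1+Cs$, because $Nr^2\le Cs/n$. For the second, note that $pN\le\eps^{-1/2}$ and $Ns\le\eps^{2/p}/p$. By the mean value theorem it is at most $E_2+pNs\,\eps^{1-2/p}\le E_2+s$. With the second inequality in \eqref{last} we arrive at $\frac14ps\le Cs$. This is false for large $n$, and the proof is complete.
\end{proof}

\end{document}
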